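# Sharp uniqueness thresholds for a fractional phase field system with nonconstant latent heat

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colli and Gilardi proved well-posedness of a Caginalp system with nonconstant latent heat and diffusions $(-\Delta)^{2r}$, $(-\Delta)^{2\sigma}$ in three dimensions when $r+2\sigma>3/4$. We find the exact range: uniqueness holds for all their nonlinearities and data if and only if $r+\sigma+\max\{r,\sigma\}\ge 3/4$. For a bounded source and a bounded initial phase, the exact range is $r+2\max\{r,\sigma\}\ge3/4$. Below these thresholds we construct two solutions with the same arbitrarily small data. We also identify the critical integrability of the initial temperature that restores uniqueness for all $r,\sigma>0$.

## 1. Introduction

### 1.1 The problem

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded smooth domain. Put $Q_t=\Omega\times(0,t)$, $Q=Q_T$ and $H=L^2(\Omega)$. The norms of $H$ and $L^p(\Omega)$ are $\|\cdot\|$ and $\|\cdot\|_p$.

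Let $A,B$ be nonnegative self-adjoint operators in $H$ with compact resolvents. For $r,\sigma>0$ put $\mathcal A=A^{2r}$ and $\mathcal B=B^{2\sigma}$. We study
$$
\theta_t+\ell(\varphi)\varphi_t+\mathcal A\theta=f,\qquad
\varphi_t+\mathcal B\varphi+\beta(\varphi)+\pi(\varphi)\ni\theta\,\ell(\varphi),
\tag{1}
$$
with $\theta(0)=\theta_0$ and $\varphi(0)=\varphi_0$. As in [CG], the nonlinearities satisfy:

- $\beta=\partial\hat\beta$, where $\hat\beta:\mathbb R\to[0,\infty]$ is convex and lower semicontinuous with $\hat\beta(0)=0$;
- $\pi$ is Lipschitz;
- $\ell$ is bounded and Lipschitz, with Lipschitz constant $\Lambda$.

Write $\hat\ell(s)=\int_0^s\ell$, $V=D(B^\sigma)$, $\mathcal E(v,z)=(B^\sigma v,B^\sigma z)$ and $\mathcal E(v)=\mathcal E(v,v)$. Set
$$
\Phi(v)=\tfrac12\mathcal E(v)+\int_\Omega\hat\beta(v)\qquad(\Phi=+\infty\text{ outside }V),
$$
$$
X=H^1(0,T;H)\cap L^2(0,T;D(\mathcal A))\subset C([0,T];D(A^r)).
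$$

The data are *admissible* if $f\in L^2(Q)$, $\theta_0\in D(A^r)$ and $\Phi(\varphi_0)<\infty$. A *solution* is a pair $\theta\in X$, $\varphi\in H^1(0,T;H)\cap L^\infty(0,T;V)$ with $\hat\beta(\varphi)\in L^1(Q)$ that satisfies the initial conditions, the first equation in (1), and, for a.e. $t$ and all $v\in V$,
$$
(\varphi_t+\pi(\varphi)-\theta\ell(\varphi),\varphi-v)+\mathcal E(\varphi,\varphi-v)+\int_\Omega\hat\beta(\varphi)\le\int_\Omega\hat\beta(v).
\tag{2}
$$
These are exactly the data and solutions of [CG]. By a *Laplacian* we mean $-\Delta$ with homogeneous Dirichlet or Neumann conditions.

### 1.2 Previous results

For $d=3$, Colli and Gilardi proved well-posedness when $\ell$ is constant [CG, Theorem 2.3]. For nonconstant $\ell$ they proved it assuming $D(A^r)\subset L^p$ continuously and $V\subset L^q$ compactly, with $1/p+2/q=1$ [CG, Theorem 2.8]. For Laplacians this is the condition
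$$
r+2\sigma>3/4.
$$
Their existence proof does not use the embeddings, so the issue is uniqueness.

The later paper of Colli, Gilardi and Sprekels [CGS] treats bounded $f$ and $\varphi_0$ under the assumption $D(A^r),V\subset L^4$, that is, $r,\sigma\ge3/8$. I know of no weaker sufficient condition than that of [CG], and of no earlier example of non-uniqueness for (1).

### 1.3 New results

**Theorem 1 (well-posedness).**

(a) Assume that one of the following pairs of continuous embeddings holds, with $p,q\in[1,\infty]$:

- **(E1)** $D(A^r)\subset L^p$ and $V\subset L^q$, where $1/p+2/q=1$;
- **(E2)** $D(A^{2r})\subset L^p$ and $V\subset L^q$, where $1/p+1/q=1/2$.

Then there is a unique solution for all admissible data. Any two solutions satisfy
$$
\|\theta_1-\theta_2\|_{L^2(Q)}+\|1*(\theta_1-\theta_2)\|_{L^\infty(0,T;D(A^r))}
+\|\varphi_1-\varphi_2\|_{L^\infty(0,T;H)\cap L^2(0,T;V)}\le K\mathfrak d,
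$$
where $(1*v)(t)=\int_0^tv$ and
$$
\mathfrak d=\|1*(f_1-f_2)\|_{L^2(Q)}+\|\theta_{01}-\theta_{02}\|+\|\varphi_{01}-\varphi_{02}\|.
$$
The constant $K$ depends only on the structure of the system, on $T$, and on the first set of data.

(b) If $A,B$ are Laplacians, then (a) applies whenever
$$
r+\sigma+\max\{r,\sigma\}\ge d/4.
\tag{3}
$$

**Theorem 2 (all exponents).** Let $A,B$ be Laplacians, let $r,\sigma>0$ be arbitrary, and put $p_c=d/(4\max\{r,\sigma\})$. The solution is unique for admissible data with
$$
f\in L^1(0,T;L^\infty),\qquad\varphi_0\in L^\infty,\qquad\theta_0\in L^{p_c}.
$$
The condition $\theta_0\in L^{p_c}$ follows from admissibility when
$$
r+2\max\{r,\sigma\}\ge d/4.
\tag{4}
$$

The counterexamples work for all nonlinearities with the following property.

**(N)** We have $\ell(0)=0$ and $-\pi(0)\in\beta(0)$. There is $\delta>0$ in $D(\beta)$ such that $\ell>0$ on $(0,\delta]$. The function $\hat\ell$ is bounded on $D(\hat\beta)\cap[0,\infty)$.

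**Theorem 3 (non-uniqueness).** Let $A,B$ be Laplacians and assume (N).

(a) If (3) fails, there are arbitrarily small $f\in L^2(Q)$ for which the problem with $\theta_0=\varphi_0=0$ has at least two solutions.

(b) Assume also that $\ell(s)\ge\kappa s$ on $[0,\delta]$ for some $\kappa>0$. If (4) fails and $1\le p<p_c$, there are arbitrarily small $\theta_0\in D(A^r)\cap L^p$ for which the problem with $f=0$, $\varphi_0=0$ has at least two solutions.

Both parts apply to $\ell(s)=s(1-s^2)_+$ with each of the quartic, logarithmic and double obstacle potentials of [CG].

If $B$ is the Neumann Laplacian, the point $0$ in (N) can be replaced by any $s_0$ with $-\pi(s_0)\in\beta(s_0)$. One translates $\varphi$ and uses $\hat\beta(s_0+s)-\hat\beta(s_0)+\pi(s_0)s$ and $\pi(s_0+s)-\pi(s_0)$. This covers $\ell(s)=(1-s^2)_+$ with the quartic or double obstacle potential, starting from the pure phase $\varphi_0=-1$.

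**Corollary.** For Laplacians, uniqueness holds for all nonlinearities and all admissible data **if and only if** (3) holds. If $f$ and $\varphi_0$ are required to be bounded, it holds **if and only if** (4) holds. When (4) fails, the exponent $p_c$ in Theorem 2 is optimal.

For $d=3$, to cover every $\sigma>0$ the condition of [CG] requires $r\ge3/4$. The exact requirement is $r\ge3/8$, or $r\ge1/4$ for bounded $f$ and $\varphi_0$. When $\sigma\ge r$, their condition misses only the endpoint. Sharpness refers to the whole class of nonlinearities: we do not classify the individual functions $\ell$ that retain uniqueness below the thresholds.

As a by-product, Section 5 strengthens the limit theorem of [CG] for $\sigma\searrow0$.

The counterexamples are motivated by the instantaneous blow-up caused by supercritical potentials, found by Baras and Goldstein [BG]. Nonzero solutions with zero initial datum are known for scalar equations with singular weights [IMS] or non-Lipschitz reactions [BBDG]. In (1) the singular coefficient is itself an unknown, and no comparison principle for the system is available. We show that the feedback of $\varphi$ on $\theta$ has exponentially small tails, which allows an approximate comparison.

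## 2. General operators

### 2.1 Existence

For $G\in L^2(Q)$ define $\mathcal NG=U_t$, where $U_t+\mathcal AU=G$ and $U(0)=0$. Testing by $U_t$ gives
$$
\|\mathcal NG\|_{L^2(Q_t)}^2+\|A^r(1*\mathcal NG)(t)\|^2\le\|G\|^2_{L^2(Q_t)}.
\tag{5}
$$
If $G\in H^1(0,T;H)$ and $G(0)=0$, then
$$
\mathcal NG(t)=\int_0^te^{-(t-s)\mathcal A}G_t(s)\,ds,\qquad\|\mathcal NG\|_X\le C\|G_t\|_{L^2(Q)}.
\tag{6}
$$
Let $\Theta\in X$ solve $\Theta_t+\mathcal A\Theta=f$, $\Theta(0)=\theta_0$. For $\psi\in L^2(Q)$ put
$$
\theta[\psi]=\Theta-\mathcal N\big(\hat\ell(\psi)-\hat\ell(\varphi_0)\big),\qquad
g[\psi]=\theta[\psi]\,\ell(\psi)-\pi(\psi).
$$
The temperature equation and its initial condition say that $\theta=\theta[\varphi]$. Inequality (2) then says that $\varphi_t+\partial\Phi(\varphi)\ni g[\varphi]$ in $H$.

By [Br, Lemme 3.1 and Théorème 3.6], for each $g\in L^2(Q)$ the problem $\varphi_t+\partial\Phi(\varphi)\ni g$, $\varphi(0)=\varphi_0$, has a unique solution $Sg\in H^1(0,T;H)$, and
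$$
\begin{aligned}
\|(Sg)_t\|^2_{L^2(Q_t)}+2\Phi(Sg(t))&\le2\Phi(\varphi_0)+\|g\|^2_{L^2(Q_t)},\\
\|Sg(t)-S\tilde g(t)\|&\le\int_0^t\|g-\tilde g\|.
\end{aligned}
\tag{7}
$$
Solutions therefore correspond to fixed points of $\mathcal T\psi=Sg[\psi]$.

**Lemma 1.** Let $2\le p<\infty$, $\varphi_0\in L^p$ and $\Theta\in L^1(0,T;L^p)$. Suppose that for all $G$, $g$ and $t\le T$,
$$
\|\mathcal NG\|_{L^p(Q_t)}\le C\|G\|_{L^p(Q_t)},\qquad
\|Sg(t)\|_p\le\|\varphi_0\|_p+\int_0^t\|g\|_p.
\tag{8}
$$
Then there is a solution with $\theta-\Theta\in L^p(Q)$.

*Proof.* By (5), the boundedness of $\ell$ and dominated convergence, $\psi\mapsto g[\psi]$ is continuous on $L^2(Q)$ and bounded on bounded sets. By (7) and the Aubin–Lions lemma, $\mathcal T$ is continuous and compact on $L^2(Q)$. By (8), there is $C_0$ such that
$$
\|\mathcal T\psi(t)\|_p^p\le C_0+C_0\int_0^t\|\psi\|_p^p.
\tag{9}
$$
Hence $\mathcal T$ preserves the set $\{\psi:\|\psi(t)\|_p^p\le C_0e^{C_0t}\text{ a.e.}\}$, which is closed, bounded and convex in $L^2(Q)$. Schauder's theorem gives a fixed point in this set, and (8) gives $\theta-\Theta\in L^p(Q)$. ∎

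For $p=2$, (8) always holds, by (5) and because $0\in\partial\Phi(0)$. So a solution exists for all admissible data. Moreover, (9), Gronwall's lemma, (7) and (6) show that every solution satisfies
$$
\|\theta\|_X+\|\varphi\|_{H^1(0,T;H)}+\sup_t\Phi(\varphi(t))\le C.
\tag{10}
$$
Here $C$ depends only on $\ell$, $\pi$, and upper bounds for $T$, $\|f\|_{L^2(Q)}$, $\|\theta_0\|_{D(A^r)}$, $\|\varphi_0\|$ and $\Phi(\varphi_0)$.

### 2.2 A stability estimate involving only one temperature

Take two solutions and put $\theta=\theta_1-\theta_2$, $\varphi=\varphi_1-\varphi_2$. Integrating the temperature equations in time gives $\theta=\mathcal NG$ with
$$
G=1*(f_1-f_2)+\theta_{01}-\theta_{02}+\hat\ell(\varphi_{01})-\hat\ell(\varphi_{02})-\hat\ell(\varphi_1)+\hat\ell(\varphi_2).
$$
Since $\hat\ell$ is Lipschitz, (5) yields
$$
\|\theta\|^2_{L^2(Q_t)}+\|A^r(1*\theta)(t)\|^2\le C\mathfrak d^2+C\|\varphi\|^2_{L^2(Q_t)}.
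\tag{11}
$$
Test each inequality (2) with the other phase and add. Using
$$
|\theta_1\ell(\varphi_1)-\theta_2\ell(\varphi_2)|\le\Lambda|\theta_1||\varphi|+\|\ell\|_\infty|\theta|
$$
and (11), we obtain
$$
\|\varphi(t)\|^2+2\int_0^t\mathcal E(\varphi)\le C\mathfrak d^2+C\int_0^t\|\varphi\|^2+2\Lambda\int_{Q_t}|\theta_1|\varphi^2.
\tag{12}
$$

Call a function $W$ on $Q$ *form-small* if for every $\varepsilon>0$ there is $k\in L^1(0,T)$ with
$$
\int_\Omega|W(t)|v^2\le\varepsilon\mathcal E(v)+k(t)\|v\|^2\qquad\text{for a.e. }t\text{ and all }v\in V.
$$
Bounded functions are form-small, and so are sums of form-small functions.

**Lemma 2.** Suppose $V\subset L^q$ continuously. Then $W$ is form-small in each of these cases:

1. $W\in C([0,T];L^p)$ and $1/p+2/q=1$;
2. $W\in L^2(0,T;L^p)$ and $1/p+1/q=1/2$.

*Proof.* In case 1 we may assume $p<\infty$. For every $N>0$,
$$
\int_\Omega|W|v^2\le N\|v\|^2+\|(|W|-N)_+\|_p\|v\|_q^2.
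$$
By Dini's theorem, $\sup_t\|(|W(t)|-N)_+\|_p\to0$ as $N\to\infty$.

In case 2, the Hölder and Young inequalities give
$$
\int_\Omega|W|v^2\le\|W\|_p\|v\|_q\|v\|\le\varepsilon\mathcal E(v)+(\varepsilon+C_\varepsilon\|W\|_p^2)\|v\|^2.\qquad∎
$$

**Proof of Theorem 1(a).** We have $\theta_1\in C([0,T];D(A^r))\cap L^2(0,T;D(A^{2r}))$. By Lemma 2, $\theta_1$ is form-small under either (E1) or (E2). Choose $\varepsilon$ with $2\Lambda\varepsilon\le1$, apply Gronwall's lemma to (12), and then use (11). ∎

## 3. Uniqueness for Laplacians

In Sections 3 and 4, $A$ and $B$ are Laplacians. Let
$$
a=4r,\qquad b=4\sigma
$$
be the orders of $\mathcal A$ and $\mathcal B$. Recall that $D(A^\rho),D(B^\rho)\subset H^{2\rho}(\Omega)$ for $0\le\rho\le1$.

**Proof of Theorem 1(b).** Condition (3) says that $a+2b\ge d$ or $2a+b\ge d$. Choose $a'\in(0,a]$ and $b'\in(0,b]$ giving equality in an inequality that holds. By Sobolev embedding, $V\subset L^q$ with $1/q=1/2-b'/(2d)>0$.

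If $a'+2b'=d$, then (E1) holds with $1/p=1/2-a'/(2d)>0$. If $2a'+b'=d$, then (E2) holds with $1/p=1/2-a'/d>0$. ∎

For the rest of Sections 3 and 4 we may assume that (3) fails; note that failure of (4) implies failure of (3). Then
$$
0<a,b<d/2<2.
$$
We use the following standard facts.

**(F1) Subordination** [Y, §IX.11]. There is a probability density $\eta$ on $(0,\infty)$ such that
$$
e^{-t\mathcal A}=\int_0^\infty e^{-t^{2/a}sA}\,\eta(s)\,ds.
$$
Thus $e^{-t\mathcal A}$ is positive and contractive on every $L^p$, and strongly continuous for $p<\infty$. Subordinating a contraction semigroup in this way gives a holomorphic semigroup. Applying this in $L^1$ and dualizing, we get
$$
\|\mathcal Ae^{-t\mathcal A}v\|_\infty\le C_At^{-1}\|v\|_\infty\qquad(0<t\le T).
$$

**(F2) Smoothing.** For $2\le p<\infty$ and $t\le T$, we have $\|e^{-t\mathcal A}v\|_\infty\le Ct^{-d/(ap)}\|v\|_p$. For $p=2$ this follows from $\|v\|_\infty\le C\|v\|_{H^2}^{d/4}\|v\|^{1-d/4}$ and the spectral theorem. The other cases follow by interpolation.

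**(F3) Markov property.** By (F1) applied to $B$, $\mathcal E$ is a Dirichlet form. If $v\in V$ and $h$ is $1$-Lipschitz with $h(0)=0$, then $h(v)\in V$ and $\mathcal E(h(v))\le\mathcal E(v)$. Also $\mathcal E(v,v_+)\ge0$.

**(F4) Domain monotonicity** [O]. For $v\ge0$ and a ball contained in $\Omega$, both $e^{-tA}v$ and $e^{-tB}v$ dominate the Dirichlet heat flow of $v$ in that ball. The Dirichlet heat kernel of a ball is strictly positive in its interior.

**(F5) Maximal regularity** [L]. A bounded analytic semigroup on $L^2$ that is contractive on all $L^p$, $1\le p\le\infty$, has maximal $L^p(0,T;L^p)$-regularity for $1<p<\infty$. For $e^{-t\mathcal A}$, this is the first estimate in (8).

**Proof of Theorem 2.** We first check the second estimate in (8) for all $p\in[2,\infty)$. Let $h(s)=\operatorname{sign}(s)\min\{|s|,N\}^{p-1}$ and $j(s)=\int_0^sh$. For small $\varepsilon>0$, the map $s\mapsto s-\varepsilon h(s)$ is nondecreasing and $1$-Lipschitz, and it vanishes at $0$. Hence $\Phi(v-\varepsilon h(v))\le\Phi(v)$, so $(\xi,h(v))\ge0$ for all $\xi\in\partial\Phi(v)$.

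Since $|h|^{p/(p-1)}\le pj$, the function $J=p\int_\Omega j(Sg)$ satisfies $J'\le p\|g\|_pJ^{1-1/p}$. Integrating and letting $N\to\infty$ gives the estimate.

Now apply Lemma 1 with $p=2d/b$. It gives a solution $(\theta_1,\varphi_1)$ with
$$
\theta_1(t)=e^{-t\mathcal A}\theta_0+\int_0^te^{-(t-s)\mathcal A}f(s)\,ds+u(t),\qquad u\in L^{2d/b}(Q).
$$
The second term is bounded. Since $V\subset L^q$ with $1/q=1/2-b/(2d)$, the third term is form-small by case 2 of Lemma 2.

Let $(\theta_2,\varphi_2)$ be any solution with the same data, and put $y=\|\varphi_1-\varphi_2\|^2$. By (11), it suffices to show that $y=0$.

*Case $b\ge a$.* Here $p_c=d/b$, so $1/p_c+2/q=1$. The first term belongs to $C([0,T];L^{p_c})$ and is form-small by case 1 of Lemma 2. Then (12) and Gronwall's lemma give $y=0$.

*Case $a>b$.* Here $p_c=d/a$. Split $\theta_0$ into a bounded function and a function small in $L^{d/a}$. By (F2),
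$$
2\Lambda\|e^{-t\mathcal A}\theta_0\|_\infty\le\frac1{2t}+C.
$$
Hence (12) gives, for some nonnegative $k\in L^1(0,T)$,
$$
y(t)\le Y(t):=\int_0^t\Big(\frac1{2s}+k(s)\Big)y(s)\,ds.
$$
We conclude as in Nagumo's uniqueness criterion. The function $\varphi_1-\varphi_2$ lies in $H^1(0,T;H)$ and vanishes at $0$. Therefore $y(t)\le Ct$, and so $Y(t)\le Ct$. From $Y'\le(\frac1{2t}+k)Y$ we get
$$
Y(t)\le e^{\|k\|_{L^1}}(t/\tau)^{1/2}\,Y(\tau)\longrightarrow0\qquad\text{as }\tau\searrow0.
$$
Thus $y=0$.

Finally, (4) says that $1/p_c\ge1/2-a/(2d)$, which gives $D(A^r)\subset L^{p_c}$. ∎

## 4. Non-uniqueness

Assume (N), and choose coordinates so that $0\in\Omega$. Let $\zeta\in C_c^2(\mathbb R^d)$. Interpolation between $H$ and $D(A)$ gives, for small $R$,
$$
\|\zeta(\cdot/R)\|_{D(A^\rho)}\le CR^{d/2-2\rho}\qquad(0\le\rho\le1).
\tag{13}
$$
The same holds for $B$.

Theorem 3 will follow from this criterion.

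**Proposition.** Let $m>0$, $\alpha>\max\{m,b\}$ and $c_1>0$. Put
$$
R(t)=t^{1/m},\qquad M(t)=c_1R(t)^{-\alpha}.
$$
Let $\Theta\in X$ satisfy $\Theta(x,t)\ge2M(t)$ for $|x|<R(t)$ and all small $t>0$. Assume that either

- (i) $m\le b$, or
- (ii) $\ell(s)\ge\kappa s$ on $[0,\delta]$ for some $\kappa>0$.

Then the problem with data $f=\Theta_t+\mathcal A\Theta$, $\theta_0=\Theta(0)$, $\varphi_0=0$ has the solution $(\Theta,0)$. It also has a solution with $\varphi\ge0$ and $\|\varphi(t)\|\ge ct^{d/(2m)}$ for all small $t$, where $c>0$.

We need two lemmas. The first bounds the feedback on the temperature.

**Lemma 3 (exponential tails).** Let $G\in H^1(0,T;H)$ satisfy $G(0)=0$, $\|G\|_{L^\infty(Q)}\le K_0$ and $\|G_t\|_{L^2(Q)}\le K_1$. There are $C,c_2>0$, depending only on $K_0,K_1,C_A,T$, such that
$$
\big\|(|\mathcal NG(t)|-N)_+\big\|\le Ce^{-c_2N}\qquad(0<t\le T,\ N\ge K_0).
$$

*Proof.* Write $N=K_0(1+C_A\nu)$ with $\nu\ge0$, and put $\varepsilon=te^{-\nu}$. Split the integral in (6) at $t-\varepsilon$. After integration by parts, the part over $(0,t-\varepsilon)$ equals
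$$
e^{-\varepsilon\mathcal A}G(t-\varepsilon)-\int_0^{t-\varepsilon}\mathcal Ae^{-(t-s)\mathcal A}G(s)\,ds.
$$
By (F1), its $L^\infty$ norm is at most $K_0+K_0C_A\log(t/\varepsilon)=N$. The remaining part has $L^2$ norm at most $K_1\varepsilon^{1/2}\le K_1T^{1/2}e^{-\nu/2}$. The claim follows with $c_2=1/(2K_0C_A)$. ∎

Fix $\xi_\delta\in\beta(\delta)$ and put $C_*=\xi_\delta+\max_{[0,\delta]}|\pi|$. Fix an integer $n\ge3$ with $\alpha(1-1/n)>m$, and define
$$
\chi(y)=(1-|y|^2)_+^n,\qquad w(x,t)=\delta\,\chi(x/R(t)).
$$

**Lemma 4 (an expanding barrier).** Under the hypotheses of the Proposition, there is $t_0>0$ such that
$$
w_t+\mathcal Bw+C_*\le M(t)\,\ell(w)\qquad\text{for }0<t\le t_0,\ |x|<R(t).
\tag{14}
$$

*Proof.* Write $R=R(t)$ and $y=x/R$. Take $t$ so small that $R\le1$ and $\{|x|\le2R\}\subset\Omega$. Then $w(t)\in D(B)$. We use the formula
$$
\mathcal Bv=c_b\int_0^\infty(v-e^{-sB}v)\,s^{-1-b/2}\,ds\qquad(v\in D(B)),
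$$
where $c_b>0$. Let $P_s$ be the Dirichlet heat semigroup of $\{|y|<2\}$. By (F4) and scaling, for $|y|<1$,
$$
\mathcal Bw\le R^{-b}h(y),\qquad
h:=\delta c_b\int_0^\infty(\chi-P_s\chi)\,s^{-1-b/2}\,ds.
$$
Since $\|\chi-P_s\chi\|_\infty\le\min\{1,s\|\Delta\chi\|_\infty\}$, the function $h$ is bounded and continuous. On the unit sphere, $\chi=0<P_s\chi$, so $h<0$ there. Hence there are $c_0>0$ and $\rho_0\in(0,1)$ such that, for small $t$,
$$
\mathcal Bw+C_*\le-c_0R^{-b}\qquad(\rho_0\le|y|<1).
\tag{15}
$$
Direct differentiation gives
$$
0\le w_t\le CR^{-m}\chi(y)^{1-1/n}.
\tag{16}
$$

*The region $\rho_0\le|y|<1$.* In case (i), $R^{-m}\le R^{-b}$. Moving $\rho_0$ closer to $1$, we get $w_t\le c_0R^{-b}$ from (16).

In case (ii), we use $(R^{-\alpha}\chi)^{1-1/n}\le1+R^{-\alpha}\chi\le R^{-b}+R^{-\alpha}\chi$. For small $t$, (16) gives
$$
w_t\le CR^{\alpha(1-1/n)-m}\big(R^{-b}+R^{-\alpha}\chi\big)
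\le c_0R^{-b}+c_1\kappa\delta R^{-\alpha}\chi
\le c_0R^{-b}+M\ell(w).
$$
In both cases, (14) follows from (15) and $\ell(w)\ge0$.

*The region $|y|\le\rho_0$.* Here $w$ takes values in a fixed compact subset of $(0,\delta]$, so $M\ell(w)\ge cR^{-\alpha}$ with $c>0$. The left side of (14) is at most $C(R^{-m}+R^{-b})$. Since $\alpha>\max\{m,b\}$, (14) holds for small $t$. ∎

**Proof of the Proposition.** The pair $(\Theta,0)$ is a solution because $\ell(0)=0$ and $-\pi(0)\in\beta(0)$. We construct another one.

*Step 1: solutions starting on the barrier.* Let $\tilde\ell=\ell\,\mathbf 1_{[0,\infty)}$, which is bounded and Lipschitz. For $0<\tau<t_0$, let $(\theta^\tau,\varphi^\tau)$ be a solution on $[\tau,T]$ with latent heat $\tilde\ell$, source $f$, and initial values
$$
\theta^\tau(\tau)=\Theta(\tau),\qquad\varphi^\tau(\tau)=w(\tau).
$$
It exists by Lemma 1. The values $\Theta(\tau)$ are bounded in $D(A^r)$. By (13) and $0\le\hat\beta(w)\le\hat\beta(\delta)$, we have $\Phi(w(\tau))\le CR(\tau)^{d-b}\le C$. So (10) holds uniformly in $\tau$.

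We claim that $\varphi^\tau\ge0$. Take $v=(\varphi^\tau)_+$ in (2). The term containing $\tilde\ell$ vanishes, and the $\mathcal E$ term is nonnegative by (F3). Moreover,
$$
\hat\beta(s)+\pi(s)s\ge(\pi(s)-\pi(0))s\ge-Cs^2.
$$
Thus $\frac d{dt}\|(\varphi^\tau)_-\|^2\le C\|(\varphi^\tau)_-\|^2$, which proves the claim. In particular, $(\theta^\tau,\varphi^\tau)$ solves the system with the original $\ell$.

Extend the pair to $[0,\tau]$ by $\theta^\tau=\Theta$ and $\varphi^\tau=w(\tau)$. On $[0,T]$ we then have
$$
u^\tau:=\theta^\tau-\Theta=-\mathcal NG^\tau,\qquad
G^\tau=\hat\ell(\varphi^\tau)-\hat\ell(w(\tau)).
\tag{17}
$$
The function $\varphi^\tau$ takes values in $D(\hat\beta)\cap[0,\infty)$. By (N) and (10), Lemma 3 applies to $G^\tau$ with constants independent of $\tau$. After decreasing $t_0$,
$$
\big\|(|u^\tau(t)|-M(t))_+\big\|\le Ce^{-c_2M(t)}\qquad(\tau\le t\le t_0).
\tag{18}
$$

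*Step 2: approximate comparison.* We drop the index $\tau$ and put $z=(w-\varphi)_+$ on $[\tau,t_0]$. Then $z(t)\in V$ and $z(\tau)=0$. On the set $\{z>0\}$ we have $0\le\varphi<w\le\delta$ and $|x|<R(t)$. On this set, convexity also gives $\hat\beta(w)-\hat\beta(\varphi)\le\xi_\delta z$.

Taking $v=\varphi+z$ in (2), we therefore obtain
$$
-(\varphi_t,z)-\mathcal E(\varphi,z)\le\int_\Omega\big(C_*-\theta\ell(\varphi)\big)z.
$$
Add (14) tested by $z$. Since $\mathcal E(w-\varphi,z)\ge0$,
$$
\frac12\frac d{dt}\|z\|^2\le\int_\Omega\big(M\ell(w)-\theta\ell(\varphi)\big)z.
$$
On $\{z>0\}$ we have $\ell(\varphi)\ge0$ and $\theta\ge2M-|u|\ge M-(|u|-M)_+$. By (18),
$$
\frac12\frac d{dt}\|z\|^2\le\Lambda M\|z\|^2+Ce^{-c_2M}\|z\|.
$$
Gronwall's lemma gives
$$
\|z(t)\|\le C\int_\tau^t\exp\Big(\Lambda\int_s^tM(s')\,ds'-c_2M(s)\Big)\,ds.
$$

Put $\gamma=\alpha/m>1$. Since $M(s)=c_1s^{-\gamma}$, we have $\int_s^tM\le sM(s)/(\gamma-1)$. Decrease $t_0$, independently of $\tau$, so that $\Lambda t_0/(\gamma-1)\le c_2/2$. As $M$ is decreasing, we get $\|z(t)\|\le Ce^{-c_2M(t)/2}$. Because $0\le w\le\varphi^\tau+z$,
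$$
\|\varphi^\tau(t)\|\ge\delta\|\chi\|_{L^2(\mathbb R^d)}\,t^{d/(2m)}-C\exp\big(-\tfrac12c_1c_2t^{-\gamma}\big)
\qquad(\tau\le t\le t_0).
\tag{19}
$$
All constants are independent of $\tau$.

*Step 3: the limit $\tau\searrow0$.* By (10) and the compactness of $V\subset H$, a subsequence of $\varphi^\tau$ converges to some $\varphi\ge0$, strongly in $C([0,T];H)$ and weakly in $H^1(0,T;H)$. We have $\varphi(0)=\lim w(\tau)=0$ and $\sup_t\Phi(\varphi(t))<\infty$.

By (5) and (17), $\theta^\tau$ converges in $L^2(Q)$ to $\theta=\Theta-\mathcal N\hat\ell(\varphi)$, which lies in $X$ by (6). Consequently
$$
\theta^\tau\ell(\varphi^\tau)-\pi(\varphi^\tau)\to\theta\ell(\varphi)-\pi(\varphi)\qquad\text{in }L^2(Q).
$$
The graph of $\partial\Phi$ is strongly–weakly closed in $L^2(\varepsilon,T;H)$ for every $\varepsilon>0$. So the phase inclusion holds a.e. on $(0,T)$, and $(\theta,\varphi)$ is a solution with the prescribed data.

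Estimate (19) passes to the limit for every $t\in(0,t_0]$. Its first term dominates as $t\searrow0$, which gives the stated lower bound. ∎

It remains to construct $\Theta$. Fix a nonnegative $\zeta\in C_c^\infty(\mathbb R^d)$ equal to $1$ on $\{|y|\le1\}$. Put $R_j=2^{-j}$, and let $j_0$ be large.

**Proof of Theorem 3(a).** Let $m=\min\{a,b\}$. Failure of (3) means $2a+2b-m<d$, so we can choose
$$
b<\alpha<\frac{d+m}2-a.
$$
Take a nonnegative $\omega\in C_c^\infty(0,\infty)$ equal to $1$ on $[2^{-m},1]$, and set
$$
\Theta(x,t)=\sum_{j\ge j_0}R_j^{-\alpha}\,\zeta(x/R_j)\,\omega(t/R_j^m).
$$
By (13) and $m\le a$, the $X$ norm of the $j$-th term is at most
$$
CR_j^{d/2-\alpha}\big(R_j^{-m/2}+R_j^{m/2-a}\big)\le2CR_j^{(d+m)/2-a-\alpha}.
$$
The last exponent is positive. Hence the series converges in $X$, and $\Theta(0)=0$. Also $f=\Theta_t+\mathcal A\Theta$ tends to $0$ in $L^2(Q)$ as $j_0\to\infty$.

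For small $t$, choose $j\ge j_0$ with $R_j/2\le t^{1/m}\le R_j$. For $|x|<t^{1/m}$,
$$
\Theta(x,t)\ge R_j^{-\alpha}\ge2^{-\alpha}t^{-\alpha/m}.
$$
The Proposition applies with alternative (i). ∎

**Proof of Theorem 3(b).** Since (4) fails and $p<p_c$, we can choose
$$
\max\{a,b\}<\alpha<\min\Big\{\frac{d-a}2,\ \frac dp\Big\}.
$$
Set
$$
\theta_0=\sum_{j\ge j_0}R_j^{-\alpha}\zeta(\cdot/R_j),\qquad\Theta(t)=e^{-t\mathcal A}\theta_0.
$$
The $j$-th term has norm $O(R_j^{(d-a)/2-\alpha})$ in $D(A^r)$ and $O(R_j^{d/p-\alpha})$ in $L^p$. So $\theta_0\in D(A^r)\cap L^p$, with norm tending to $0$ as $j_0\to\infty$, and $\Theta\in X$.

Let $t$ be small and put $R=t^{1/a}$. Choosing $j$ with $2R\le R_j<4R$ shows that $\theta_0\ge(4R)^{-\alpha}$ on $\{|x|<2R\}$. Since $\theta_0\ge0$, (F1), (F4) and scaling give, for $|x|<R$,
$$
\Theta(x,t)\ge(4R)^{-\alpha}\int_0^\infty\min_{|y|\le1}(P_s1)(y)\,\eta(s)\,ds=cR^{-\alpha},\qquad c>0.
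$$
The Proposition applies with $m=a$ and alternative (ii). ∎

## 5. A by-product: the limit $\sigma\searrow0$

Theorem 7.1 of [CG], stated for general $B$, gives convergence to a phase relaxation problem when $\ell$ is constant and $\pi$ is linear. The phase converges weakly there. When $B$ is a Laplacian, the formulation of Section 2 gives more. Write $\Phi_\sigma$ for $\Phi$, and let $\Pi$ be the orthogonal projection onto $\ker B$.

**Theorem 4.** Let $B$ be a Laplacian and let $\pi$ be any Lipschitz function. Assume that $\ell$ is constant or that $D(\mathcal A)\subset L^\infty$; the latter holds if $A$ is a Laplacian and $r>d/8$. Let the admissible data $(f^\sigma,\theta_0^\sigma,\varphi_0^\sigma)$ converge to $(f,\theta_0,\varphi_0)$ in $L^2(Q)\times D(A^r)\times H$, with $\Phi_\sigma(\varphi_0^\sigma)$ bounded.

Then the solutions $(\theta^\sigma,\varphi^\sigma)$ converge strongly in $C([0,T];H\times H)$. The limit is the unique solution in $X\times H^1(0,T;H)$ of (1) with $\mathcal B$ replaced by $I-\Pi$.

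*Proof.* Put $\Phi_0(v)=\frac12\|v-\Pi v\|^2+\int_\Omega\hat\beta(v)$. If $v_\sigma\rightharpoonup v$ in $H$, then $\Phi_0(v)\le\liminf\Phi_\sigma(v_\sigma)$. This follows from Fatou's lemma in the eigenfunction expansion and the weak lower semicontinuity of $\int\hat\beta$.

Conversely, $e^{-\sigma B}v\to v$ in $H$. The inequality $(\mu e^{-\mu})^{2\sigma}\le1$ and Jensen's inequality give $\Phi_\sigma(e^{-\sigma B}v)\le\Phi_0(v)$. So $\Phi_\sigma\to\Phi_0$ in the sense of Mosco, and $\Phi_0(\varphi_0)<\infty$.

Let $S_\sigma,g_\sigma$ be the maps of Section 2, with $\sigma=0$ denoting the limit problem. Mosco convergence implies convergence of the resolvents of the subdifferentials [At, Theorem 3.66]. Hence $S_\sigma g\to S_0g$ in $C([0,T];H)$ for each fixed $g\in L^2(Q)$ [Br, Théorème 3.16]. By (5), also $\sup_\psi\|g_\sigma[\psi]-g_0[\psi]\|_{L^2(Q)}\to0$.

If $\psi$ ranges over a bounded subset of $H^1(0,T;H)$ with $\psi(0)=\varphi_0$, then $\theta[\psi]$ is bounded in $X$. Either $\Lambda=0$ or $X\subset L^2(0,T;L^\infty)$. So for all such $\psi$ and all $\tilde\psi\in L^2(Q)$, (5) gives
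$$
\int_0^t\|g_0[\psi]-g_0[\tilde\psi]\|\le C\|\psi-\tilde\psi\|_{L^2(Q_t)}.
\tag{20}
$$
The iterates of $\psi\mapsto S_0g_0[\psi]$ starting from $0$ are bounded in $H^1(0,T;H)$, by (9) and (7). By (7) and (20), Picard's argument shows that they converge to a fixed point $\varphi$, and that the fixed point is unique. With $\theta=\theta[\varphi]$, this solves the limit problem.

Comparing both $\varphi^\sigma=S_\sigma g_\sigma[\varphi^\sigma]$ and $\varphi$ with $S_\sigma g_0[\varphi]$ gives, uniformly in $t$,
$$
\|\varphi^\sigma(t)-\varphi(t)\|\le o(1)+C\|\varphi^\sigma-\varphi\|_{L^2(Q_t)}.
$$
Gronwall's lemma gives $\varphi^\sigma\to\varphi$ in $C([0,T];H)$. Then $\theta^\sigma\to\theta$ in $L^2(Q)$ by (5). The uniform $H^1(0,T;H)$ bound in (10) upgrades this to convergence in $C([0,T];H)$. ∎
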